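\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb,amscd}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{remark}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{{\mathbb A}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\bR}{{\mathbf R}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cR}{{\mathcal R}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
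\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\ind}{ind}

\title[The homological Bondal--Orlov conjecture in characteristic $p$]
{Failure of the homological Bondal--Orlov conjecture in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Answering a question of Pavic and Shinder, Mauri and Shinder proved that a resolution $Y\to X$ of rational singularities in characteristic zero induces a surjection $G_0(Y)\to G_0(X)$. Equivalently, the direct images from $Y$ generate $D^b(X)$ as a triangulated category.

We show that this is false in every characteristic $p>0$, and in mixed characteristic. The cokernel can be cyclic of any $p$-power order. For every odd $p$ it can also have nontrivial order prime to $p$, so inverting $p$ does not repair the statement.
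\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

In this paper we settle the positive characteristic case of a question on direct images along resolutions of rational singularities. The question comes from a conjecture of Bondal and Orlov \cite{BO}.

Let $\pi:Y\to X$ be a rational resolution. This means that $\pi$ is projective and birational, $Y$ is smooth, and
\begin{equation}\label{rational}
\bR\pi_*\cO_Y=\cO_X,\qquad R^q\pi_*\omega_Y=0\quad\text{for }q>0.
\end{equation}
The conjecture predicts that $\bR\pi_*$ identifies the bounded derived category of coherent sheaves $D^b(X)$ with a Verdier quotient of $D^b(Y)$. Cases of it were proved by Efimov \cite{Ef} for a class of blow-ups, by Bondal, Kapranov and Schechtman \cite{BKS} for fibres of dimension at most one, and by Pavic and Shinder \cite{PS} for quotient singularities in characteristic zero.

A basic consequence would be the surjectivity of the map of Grothendieck groups
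\begin{equation}\label{push}
\pi_*:G_0(Y)\to G_0(X).
\end{equation}
Pavic and Shinder asked whether this much is true. Mauri and Shinder \cite{MS} proved this homological form of the conjecture over every field of characteristic zero. Their proof uses Hodge theory. As far as we know, the question has remained open in characteristic $p$, even after inverting $p$.

Given a prime $p$, call an integer $m>1$ \emph{$p$-admissible} if one of the following holds:

(i) $m$ is a power of $p$;

(ii) $m$ divides $p+1$ and is prime to $6$;

(iii) $m=2$, the prime $p$ is odd, and $p\not\equiv1\pmod{12}$.

Our main result is the following (see Theorem \ref{main}).

\begin{theo}\label{main1}
Let $k$ be an algebraically closed field of characteristic $p>0$, and let $m$ be $p$-admissible. There is a rational resolution $\pi:Y\to X$ of a quasi-projective variety over $k$ such that the cokernel of \eqref{push} surjects onto $\Z/m$.
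\end{theo}

A different choice of resolution does not help (see Corollary \ref{consequences}).

\begin{cor}
Over every algebraically closed field of characteristic $p>0$ there is a variety $X$ which has a rational resolution, but no resolution whose direct images generate $D^b(X)$ as a triangulated category. If $p$ is odd, one can also arrange that \eqref{push} is not surjective after tensoring with $\Z[1/p]$.
\end{cor}

For isolated singularities over an algebraically closed field the map \eqref{push} is always surjective. We obtain Theorem \ref{main1} by spreading out an isolated singularity defined over a rational function field. In this form the cokernel can be computed exactly, and the construction also works in mixed characteristic (see Theorem \ref{isolated}).

\begin{theo}\label{isolated1}
For $k$ and $m$ as above, there is a field $K=k(t_1,\dots,t_n)$ with the following property. Let $\Lambda$ be either $K$ or any discrete valuation ring with residue field $K$. Then there is a rational resolution $\pi:Y\to X$ of a projective $\Lambda$-scheme, which is an isomorphism outside one $K$-point of $X$, such that
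\begin{equation}
\Coker\bigl(G_0(Y)\to G_0(X)\bigr)\cong\Z/m.
\end{equation}
\end{theo}

Here $m$ is the index of the exceptional fibre, that is, the greatest common divisor of the Euler characteristics of its coherent sheaves. We begin with a non-normal surface $S$ of index $m$, which necessarily has $H^2(S,\cO_S)\neq0$ once $H^0(S,\cO_S)=K$ and $H^1(S,\cO_S)=0$. Inseparability provides a derivation which is injective on this group. The derivation defines a square-zero thickening of $S\times\PP^1$ whose structure sheaf has no higher cohomology. We then embed the thickening in a smooth scheme so that it can be contracted, and so that its formal neighbourhood still has no higher cohomology.

The examples say nothing about the Bondal--Orlov conjecture in characteristic zero, or about its variant up to direct summands. We also do not decide whether torsion of odd order occurs for $p=2$.

We now describe the contents of the sections.

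Section \ref{preliminaries} relates the cokernel of \eqref{push} to the index of the fibre, and contains a lemma on vector bundles.

In Section \ref{thickenings} we construct the thickening from a surface with a suitable derivation (Proposition \ref{thickening}).

In Section \ref{surfaces} we find such surfaces of every $p$-admissible index. This is the only place where the characteristic matters.

Section \ref{resolutions} realizes the thickening as the exceptional fibre of a rational resolution (Theorem \ref{realization}).

The results stated above are deduced in Section \ref{groups}.

\section{Preliminaries}
\label{preliminaries}

All schemes are Noetherian and separated. The base ring $\Lambda$ is a field or a discrete valuation ring, and $K$ is its residue field. For a smooth $\Lambda$-scheme $Y$ we write $\omega_Y=\det\Omega^1_{Y/\Lambda}$. For a complex of sheaves, $H^q$ denotes hypercohomology.

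\begin{defi}
A rational resolution is a projective birational morphism $\pi:Y\to X$ of integral quasi-projective $\Lambda$-schemes such that $Y$ is smooth over $\Lambda$ and \eqref{rational} holds.
\end{defi}

In this situation $X$ is normal. By Grothendieck duality \cite{RD}, the sheaf $\pi_*\omega_Y$ is a dualizing complex on $X$, so $X$ is Cohen--Macaulay.

The following invariant was studied by Esnault, Levine and Wittenberg \cite{ELW}.

\begin{defi}
The index $\ind(Z)$ of a non-empty proper $K$-scheme $Z$ is the positive generator of the image of the Euler characteristic $\chi:G_0(Z)\to\Z$, dimensions being taken over $K$.
\end{defi}

By d\'evissage, $\ind(Z)$ depends only on $Z_{red}$. If there is a $K$-morphism $Z'\to Z$, then $\ind(Z)$ divides $\ind(Z')$. In particular, $\ind(Z\times\PP^1)=\ind(Z)$.

\begin{lemma}\label{cokernel}
Let $\pi:Y\to X$ be a surjective projective morphism which is an isomorphism over $U=X\setminus\{x\}$, where $x$ is a closed point with residue field $K$. Put $Z=\pi^{-1}(x)$. Then the cokernel of $\pi_*:G_0(Y)\to G_0(X)$ is cyclic of order $\ind(Z)$, generated by the class $[x]$ of the residue field.
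\end{lemma}

\begin{proof}
The localization sequences \cite[\S7]{Q} give a commutative diagram with exact rows
\begin{equation}
\begin{CD}
G_1(U) @>>> G_0(Z) @>>> G_0(Y) @>>> G_0(U) @>>> 0\\
@| @V\chi VV @V\pi_* VV @| @.\\
G_1(U) @>>> \Z @>>> G_0(X) @>>> G_0(U) @>>> 0.
\end{CD}
\end{equation}
It shows that $[x]$ generates the cokernel and is killed there by $\ind(Z)$. Conversely, suppose that $n[x]=\pi_*b$. Then $b|_U=0$, so $b$ comes from some $c\in G_0(Z)$. The integer $n-\chi(c)$ maps to zero in $G_0(X)$. Hence it comes from $G_1(U)$, and so lies in the image of $\chi$. Therefore $\ind(Z)$ divides $n$.
\end{proof}

The next lemma is a form of the Lang--Nishimura argument; compare the appendix by Koll\'ar and Szab\'o to \cite{RY}.

\begin{lemma}\label{independence}
Let $\pi:Y\to X$ be a proper birational morphism of integral schemes. Let $\pi':Y'\to X$ be proper and dominant, with $Y'$ regular and integral. Then $\pi'_*G_0(Y')\subset\pi_*G_0(Y)$.
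\end{lemma}

\begin{proof}
Put $\Gamma=Y'\times_XY$ and take $y\in Y'$. A regular system of parameters of $\cO_{Y',y}$ defines a valuation ring of the function field which dominates $\cO_{Y',y}$ and has the same residue field. The generic point of $Y'$ lifts to $\Gamma$. By the valuative criterion, $y$ lifts to a point of $\Gamma$ with the same residue field.

So every integral closed subscheme of $Y'$ is the birational image of a closed subscheme of $\Gamma$. By Noetherian induction, $G_0(\Gamma)\to G_0(Y')$ is surjective. Since $\Gamma\to X$ factors through $\pi$, the assertion follows.
\end{proof}

Finally, we need a variant of the approximation construction of Auslander and Buchweitz \cite{AB}.

\begin{lemma}\label{cover}
Let $f:W\to B$ be a morphism of projective $\Lambda$-schemes, with $W$ regular. Every coherent sheaf $\cF$ on $W$ fits into an exact sequence of coherent sheaves
\begin{equation}
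0\to\cR\to\cG\to\cF\to0,
\end{equation}
where $\cG$ is locally free, $\cR$ is globally generated, and $R^qf_*\cR=0$ for $q>0$.
\end{lemma}

\begin{proof}
We use induction on the homological dimension of $\cF$. If $\cF$ is locally free, take $\cR=0$. Otherwise choose an exact sequence $0\to\cF'\to\cE\to\cF\to0$ with $\cE$ locally free. The induction hypothesis gives a sequence $0\to\cR'\to\cG'\to\cF'\to0$.

Let $\cL$ be a high power of an ample line bundle. Then $\cG'^{\vee}\otimes\cL$ is globally generated, so there is a locally split embedding $\cG'\to\cP=\cL^{\oplus n}$. Also, $\cP$ is globally generated and has no higher direct images. The sheaf
\begin{equation}
\cG=\Coker(\cG'\to\cE\oplus\cP)
\end{equation}
is locally free and surjects onto $\cF$. The kernel is $(\cF'\oplus\cP)/\cG'\cong\cP/\cR'$, which has the required properties.
\end{proof}

\section{Acyclic thickenings}
\label{thickenings}

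In this section $K$ is an arbitrary field.

\begin{defi}
A projective $K$-scheme $Z$ is acyclic if $H^q(Z,\cO_Z)=0$ for $q>0$, and $H^0(Z,\cO_Z)$ is a local ring with residue field $K$.
\end{defi}

\begin{defi}
A projective $K$-scheme $S$ has property $(D)$ if the following hold:

(i) $S$ is Cohen--Macaulay of pure dimension $2$;

(ii) $H^0(S,\cO_S)=K$ and $H^1(S,\cO_S)=0$;

(iii) there are a coherent sheaf $\cM$ with $H^0(S,\cM)=0$ and a $K$-derivation $\delta:\cO_S\to\cM$ such that the induced map $H^2(S,\cO_S)\to H^2(S,\cM)$ is injective.
\end{defi}

We first change the target of $\delta$ so that its cohomology in non-negative degrees is exactly $H^2(S,\cO_S)$.

\begin{lemma}\label{target}
Let $S$ have property $(D)$. There are a two-term complex of coherent sheaves $E=[E^{-1}\xrightarrow{d}E^0]$ and a $K$-derivation $\delta':\cO_S\to E^0$ such that
\begin{equation}
H^0(S,E)=H^1(S,E)=0,
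\end{equation}
and $\delta'$ induces an isomorphism $H^2(S,\cO_S)\to H^2(S,E)$.
\end{lemma}

\begin{proof}
Let $\omega$ be the dualizing sheaf of $S$. Serre duality gives $H^2(\omega)=K$ and $H^1(\omega)=0$. It also gives isomorphisms
\begin{equation}\label{serre}
\Ext^i(\cF,N\otimes_K\omega)\cong\Hom_K(H^{2-i}(\cF),N)
\end{equation}
for coherent sheaves $\cF$ and finite-dimensional vector spaces $N$. They send an $\Ext$ class to the map it induces on cohomology.

Put $H=H^2(\cO_S)$ and $F=H\otimes\omega$. By \eqref{serre}, a left inverse of $H^2(\delta)$ is induced by a morphism $r:\cM\to F$. Then $r\delta$ induces an isomorphism on $H^2$.

Put $F'=H^0(F)\otimes\omega$. Let $e\in\Ext^2(F,F')$ correspond to the identity of $H^0(F)$, and form the exact triangle
\begin{equation}
F'[1]\to E\to F\xrightarrow{e}F'[2].
\end{equation}
The map $e:H^0(F)\to H^2(F')$ is bijective, and $H^1(F)=H^1(F')=0$. Hence $H^0(E)=H^1(E)=0$ and $H^2(E)\cong H^2(F)$.

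Since $H^0(\cM)=0$, formula \eqref{serre} gives $\Ext^2(\cM,F')=0$. So $r$ lifts to a morphism $\tilde r:\cM\to E$ in $D^b(S)$. After replacing $E$ by a quasi-isomorphic complex of coherent sheaves, we may assume that $\tilde r$ is a morphism of complexes. The cohomology sheaves of $E$ lie in degrees $-1$ and $0$. Applying the truncations $\tau_{\le0}$ and $\tau_{\ge-1}$, we may assume that $E$ itself lies in these degrees. Put $\delta'=\tilde r\delta$.
\end{proof}

\begin{prop}\label{thickening}
If $S$ has property $(D)$, then some square-zero thickening $Z$ of $S\times\PP^1$ is an acyclic $K$-scheme. In particular, $\dim Z=3$ and $\ind(Z)=\ind(S)$.
\end{prop}

\begin{proof}
Take $E$ and $\delta'$ as in Lemma \ref{target}. Let $U_0,U_1$ be the standard affine cover of $\PP^1$. Let $\tau\in\Gamma(U_0\cap U_1,\cO(-2))$ be a \v Cech cocycle for the Euler sequence
\begin{equation}\label{euler}
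0\to\cO(-2)\to\cO(-1)^{\oplus2}\to\cO\to0.
\end{equation}
Using \eqref{euler} for the first component and $d$ for the second, define a coherent sheaf $\cJ$ on $S\times\PP^1$ by the exact sequence
\begin{equation}
0\to E^{-1}\boxtimes\cO(-2)\to\bigl(E^{-1}\boxtimes\cO(-1)^{\oplus2}\bigr)\oplus\bigl(E^0\boxtimes\cO(-2)\bigr)\to\cJ\to0.
\end{equation}
Since $\cO(-1)$ has no cohomology, we have
\begin{equation}\label{cohJ}
H^{q+1}(\cJ)\cong H^{q+1}(E\boxtimes\cO(-2))\cong H^q(S,E).
\end{equation}
So $H^1(\cJ)=H^2(\cJ)=0$. Moreover, the $K$-linear map of sheaves
\begin{equation}
\theta:\cO_S\boxtimes\cO(-2)\xrightarrow{\delta'\boxtimes1}E^0\boxtimes\cO(-2)\to\cJ
\end{equation}
induces an isomorphism on $H^3$.

On $S\times(U_0\cap U_1)$ the map $a\mapsto\theta(a\tau)$ is a $K$-derivation $\cO\to\cJ$. Hence $(a,y)\mapsto(a,y+\theta(a\tau))$ is an automorphism of the split square-zero extension $\cO\oplus\cJ$. Use it to glue the split extensions over $S\times U_0$ and $S\times U_1$. This gives a proper $K$-scheme $Z$ with an exact sequence
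\begin{equation}\label{extension}
0\to\cJ\to\cO_Z\to\cO_{S\times\PP^1}\to0.
\end{equation}

As an extension of sheaves of vector spaces, \eqref{extension} is the pushout along $\theta$ of the pullback of \eqref{euler} to $S\times\PP^1$. Its connecting map in degree $2$ is therefore the composite
\begin{equation}
H^2(\cO_{S\times\PP^1})\to H^3(\cO_S\boxtimes\cO(-2))\xrightarrow{\theta}H^3(\cJ)
\end{equation}
of two isomorphisms. The groups $H^1(\cJ)$, $H^2(\cJ)$, $H^1(\cO_{S\times\PP^1})$ and $H^3(\cO_{S\times\PP^1})$ vanish. It follows that $H^q(\cO_Z)=0$ for $q>0$. The ring $H^0(\cO_Z)$ is a square-zero extension of $K$.

Finally, since $H^2(\cJ)=0$, an ample line bundle on $S\times\PP^1$ extends to $Z$. So $Z$ is projective.
\end{proof}

\begin{remark}
Put $h=\dim H^2(S,\cO_S)$. By \eqref{cohJ}, $H^0(\cJ)\cong H^0(F')$ has dimension $h^3$. Thus $\chi(\cO_Z)=1+h^3$. This is a multiple of $\chi(\cO_S)=1+h$, and hence of $\ind(S)$, as it has to be.
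\end{remark}

\section{Surfaces of prescribed index}
\label{surfaces}

Fix an algebraically closed field $k$ of characteristic $p>0$.

\subsection{Index a power of $p$}

Here $S$ is a projective plane over a purely inseparable extension of $K$, pinched along a curve defined over $K$.

\begin{prop}\label{wild}
Let $m=p^n$ with $n\ge1$, and let $K=k(t_1,\dots,t_n)$. There is a $K$-scheme $S$ with property $(D)$ such that $\ind(S)=m$.
\end{prop}

\begin{proof}
Consider the curve $C\subset\PP^2_K$ with equation
\begin{equation}\label{curve}
x^{2m}+t_1y^{2m}+t_1^2z^{2m}=0.
\end{equation}
It is integral, by Eisenstein's criterion at $t_1$, and $\chi(\cO_C)=m(3-2m)$.

Let $L$ be the residue field of a closed point of $C$. Consider an extension to $L$ of the $t_1$-adic valuation, with ramification index $e$. Two non-zero terms of \eqref{curve} must have the same valuation. So $2m$ divides $e$ or $2e$, and in either case $m$ divides $e$. The valuation ring of $K$ is essentially of finite type over $k$, so its integral closure in $L$ is finite over it. Hence $[L:K]=\sum e_if_i$, the sum being over all extensions of the valuation, and this is divisible by $m$. Since $G_0(C)$ is generated by $\cO_C$ and the closed points, $m$ divides $\ind(C)$.

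Put $K'=K(w_1,\dots,w_n)$, where $w_i^p=t_i$. This field has degree $m$ over $K$, with basis the monomials $w^a$, $0\le a_i<p$. The $K$-derivation
\begin{equation}
\partial=\sum_it_iw_i\frac{\partial}{\partial w_i}
\end{equation}
multiplies $w^a$ by $\sum a_it_i$, which is non-zero for $a\ne0$.

Let $\cI\cong\cO(-2m)$ be the ideal sheaf of $C$. Inside $\cO_{\PP^2}\otimes_KK'$ put
\begin{equation}
\cM=\cI\otimes_KK',\qquad \cA=\cO_{\PP^2}+\cM=\cO_{\PP^2}\oplus\bigoplus_{a\ne0}\cI w^a.
\end{equation}
Then $\cA$ is a subalgebra and $\cM$ is an ideal of $\cA$. The scheme $S=\Spec_{\PP^2}\cA$ is finite and flat over $\PP^2_K$, so it is Cohen--Macaulay of pure dimension $2$. We have $H^0(\cA)=K$, $H^1(\cA)=0$ and $H^0(\cM)=0$. The derivation $1\otimes\partial:\cA\to\cM$ is injective on $H^2(\cA)=\bigoplus_{a\ne0}H^2(\cI)w^a$. Thus $S$ has property $(D)$.

The closed subscheme of $S$ defined by $\cM$ is $C$. The finite morphism $\PP^2_{K'}\to S$ is an isomorphism over $S\setminus C$. Hence $G_0(S)$ is generated by direct images from $C$ and from $\PP^2_{K'}$. Their Euler characteristics over $K$ are divisible by $m$, and a rational point of $\PP^2_{K'}$ gives exactly $m$.
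\end{proof}

\subsection{Index prime to $p$}

A smooth projective surface $V$ over $k$ is a \emph{Zariski surface} if there is a dominant, purely inseparable rational map $\PP^2\dashrightarrow V$ of degree $p$. Taking $p$-th powers, we see that this is equivalent to $k(V)$ being purely inseparable of degree $p$ over a rational subfield $k(x,y)$.

\begin{prop}\label{tame}
Let $m$ be prime to $p$. Let $V$ be a Zariski surface with $H^1(V,\cO_V)=0$, on which $G=\mu_m(k)$ acts freely. Then over $K=k(t)$ there is a scheme with property $(D)$ and index $m$.
\end{prop}

\begin{proof}
The subfield $F=k(x,y)$ is not assumed to be $G$-stable. We use it to pinch $V$ along a curve, and then perform the $m$ translates of this pinching on disjoint copies of the curve.

\emph{Step 1: one pinching.} Repeatedly blow up the indeterminacy locus of the equivariant rational map $V\dashrightarrow(\PP^2)^G$ given by the translates of $(x,y)$. This preserves our hypotheses. So we may assume that $(x,y)$ defines a morphism $V\to\PP^2$.

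Let $V_0$ be the topological space of $V$ with the sheaf of rings $\cO_V\cap F$. This sheaf is a coherent algebra over the subring $\cO_V^p$ of $p$-th powers. Hence $V_0$ is a normal projective surface, and we get a birational morphism $h:V_0\to\PP^2$.

We have $\bR h_*\cO_{V_0}=\cO_{\PP^2}$. Indeed, only $R^1h_*\cO_{V_0}$ is in question. By the Leray spectral sequence it embeds into the corresponding sheaf for a resolution of $V_0$. That sheaf vanishes, because the resolution is an iterated blow-up of $\PP^2$.

Choose $z\in k(V)\setminus F$ with $z^p\in k[x,y]$. It is regular over $\A^2\subset\PP^2$. Let $\cI\subset\cO_{V_0}$ be the invertible ideal sheaf pulled back from a positive multiple of the line at infinity. Take the multiple so large that $\cI z^i\subset\cO_V$ for $1\le i\le p$. In particular, $\cI z^p\subset\cO_{V_0}$. Put
\begin{equation}
\cN=\bigoplus_{i=0}^{p-1}\cI z^i,\qquad \cA=\cO_{V_0}+\cN=\cO_{V_0}\oplus\bigoplus_{i=1}^{p-1}\cI z^i.
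\end{equation}
Then $\cA$ is a subalgebra of $\cO_V$ containing $\cO_V^p$, and $\cN$ is an ideal of $\cA$. The $F$-derivation $\partial=z\,\partial/\partial z$ of $k(V)$ maps $\cA$ to $\cN$. Computing cohomology on $\PP^2$, we find
\begin{equation}\label{one}
H^0(\cA)=k,\quad H^1(\cA)=0,\quad H^0(\cN)=0,\quad \partial:H^2(\cA)\hookrightarrow H^2(\cN).
\end{equation}
It follows that the torsion sheaf $\cQ=\cO_V/\cA$ has $H^0(\cQ)=0$.

\emph{Step 2: moving the pinching off $V$.} Choose an effective divisor $D$ on $V$ with $\partial(\cO_V)\subset\cO_V(D)$. The quotient $\cO_V(D)/\cN$ is a coherent torsion $\cO_{V_0}$-module. So there is an effective $G$-invariant divisor $C=pC_0$ on $V$ such that
\begin{equation}
\cO_V(-C)\subset\cO_V(D-C)\subset\cN.
\end{equation}
Let $G$ act on $\PP^1$ by scaling the affine coordinate, and diagonally on $V\times\PP^1$. Consider the $G$-stable effective Cartier divisor
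\begin{equation}
T=V\times\{0\}+C\times\PP^1\subset V\times\PP^1.
\end{equation}
For a line bundle $\cF$ on $V$, let $\cF_T$ be its pullback to $T$. The ideal sheaf of $T$ is $\cO_V(-C)\boxtimes\cO(-1)$. Hence pullback gives isomorphisms $H^q(V,\cF)\cong H^q(T,\cF_T)$.

Restriction to the closed subscheme $C\times\{1\}$ of $T$ gives surjections $\cO_T\to\cQ$ and $\cO_V(D)_T\to\cO_V(D)/\cN$, where the targets are placed on $C\times\{1\}$. Put
\begin{equation}
\cA^\sharp=\Ker(\cO_T\to\cQ),\qquad\cN^\sharp=\Ker\bigl(\cO_V(D)_T\to\cO_V(D)/\cN\bigr).
\end{equation}
Then $\cA^\sharp$ is a subalgebra of $\cO_T$ containing $\cO_T^p$, and $\cN^\sharp$ is an $\cA^\sharp$-module. Both are coherent over $\cO_T^p$. By the five lemma, pullback gives isomorphisms
\begin{equation}\label{sharp}
H^q(\cA)\cong H^q(\cA^\sharp),\qquad H^q(\cN)\cong H^q(\cN^\sharp).
\end{equation}

Extend $\partial$ to $V\times\PP^1$ by $\cO_{\PP^1}$-linearity. As $C=pC_0$, the divisor $T$ has local equations killed by $\partial$. So $\partial$ induces a derivation $\cO_T\to\cO_V(D)_T$. It maps $\cA^\sharp$ to $\cN^\sharp$, compatibly with \eqref{sharp}.

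\emph{Step 3: all the translates.} For $g\in G$, let $\cA^\sharp_g$, $\cN^\sharp_g$, $\cQ_g$ and $\partial_g$ be the translates by $g$ of the objects just defined on $T$. Put
\begin{equation}
\cO_S=\bigcap_{g\in G}\cA_g^\sharp,\qquad\cM=\bigoplus_{g\in G}\cN_g^\sharp,\qquad\delta=(\partial_g)_{g\in G}:\cO_S\to\cM.
\end{equation}
The sheaf $\cO_S$ is a coherent $\cO_T^p$-algebra. It defines a scheme $S$ which is homeomorphic to $T$ and finite over the Frobenius twist of $T$, hence projective. The group $G$ acts freely on $S$, and $\cM$ and $\delta$ are equivariant.

The curves $C\times\{g\}$ are disjoint, so we have an exact sequence
\begin{equation}\label{pinch}
0\to\cO_S\to\cO_T\to\bigoplus_g\cQ_g\to0.
\end{equation}
At closed points $\cO_T$ has depth $2$. The sheaves $\cQ_g$ have depth at least $1$ there, because $H^0(\cQ)=0$. Hence $S$ is Cohen--Macaulay of pure dimension $2$. Since $H^0(\cO_T)=k$ and $H^1(\cO_T)=0$, sequence \eqref{pinch} also gives $H^0(\cO_S)=k$ and $H^1(\cO_S)=0$. Further, it gives compatible exact sequences
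\begin{equation}
\begin{gathered}
0\to\bigoplus_gH^1(\cQ_g)\to H^2(\cO_S)\to H^2(\cO_T),\\
0\to H^1(\cQ_g)\to H^2(\cA^\sharp_g)\to H^2(\cO_T).
\end{gathered}
\end{equation}
They show that $H^2(\cO_S)\to\bigoplus_gH^2(\cA_g^\sharp)$ is injective. By \eqref{one} and \eqref{sharp}, $H^2(\delta)$ is injective and $H^0(\cM)=0$. So $S$ has property $(D)$ over $k$.

\emph{Step 4: twisting.} Let $G$ act on $K'=k(u)$ by scaling $u$. The fixed field is $K=k(t)$, where $t=u^m$. Put
\begin{equation}
S'=(S\times_k\Spec K')/G.
\end{equation}
This is a projective $K$-scheme with $S'_{K'}\cong S_{K'}$. The pair $(\cM,\delta)$ descends to $S'$. The conditions of property $(D)$ for this pair can be checked over $K'$, so $S'$ has property $(D)$.

Let $\nu:S\to B=S/G$ be the quotient map, which is an \'etale $G$-torsor. The scheme $(S\times\A^1)/G$ is the total space of a line bundle on $B$, and $S'$ is the generic fibre of the function $t$ on it. By homotopy invariance and localization \cite[\S7]{Q}, the pullback $G_0(B)\to G_0(S')$ is surjective.

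Write $\nu_*\cO_S=\bigoplus_{i=0}^{m-1}\cL^i$, where $\cL^m\cong\cO_B$. The pullback to $S'$ of a coherent sheaf $\cF$ on $B$ has Euler characteristic
\begin{equation}
\chi(S,\nu^*\cF)=\sum_{i=0}^{m-1}\chi(B,\cF\otimes\cL^i)=m\,\chi(B,\cF).
\end{equation}
The last equality holds because $\chi(B,\cF\otimes\cL^i)$ is both polynomial and periodic in $i$. As $B$ has a $k$-point, we conclude that $\ind(S')=m$.
\end{proof}

The first family in the next lemma is due to Shioda \cite{Sh1,Sh2}. For the second we use the theorem of Katsura and Sch\"utt \cite{KS}: in odd characteristic $p\not\equiv1\pmod{12}$, every supersingular Kummer surface is a Zariski surface. Only case (iii) of our results depends on it.

\begin{lemma}\label{zariski}
If $m$ is $p$-admissible and prime to $p$, then there is a surface $V$ as in Proposition \ref{tame}.
\end{lemma}

\begin{proof}
Suppose that $m$ divides $p+1$ and is prime to $6$. Let $V\subset\PP^3$ be the Fermat surface $\sum x_i^{p+1}=0$. It is smooth, and $H^1(\cO_V)=0$. Let $\zeta\in G$ act by $\operatorname{diag}(1,\zeta,\zeta^2,\zeta^3)$. An element $\zeta\ne1$ has order at least $5$. So it fixes only the coordinate points of $\PP^3$, and these do not lie on $V$.

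All non-degenerate Hermitian forms of rank $4$ over $\mathbb F_{p^2}$ are equivalent. Hence, in other coordinates, $V$ has the affine equation
\begin{equation}
v^p+v+xz^p+x^pz=0.
\end{equation}
In terms of $y=v+x^pz$ it reads $(x^{p^2}-x)z^p=y^p+y$. So $k(V)$ is purely inseparable of degree $p$ over $k(x,y)$.

Now suppose that $m=2$, with $p$ odd and $p\not\equiv1\pmod{12}$. Let $V$ be the Kummer K3 surface of $E\times E$, where $E$ is a supersingular elliptic curve. It is a Zariski surface by \cite{KS}. Choose a point $\alpha\in E$ of order $2$ and consider Lieberman's involution
\begin{equation}
\iota(a,b)=(-a+\alpha,\,b+\alpha).
\end{equation}
It commutes with $-1$, and neither $\iota$ nor $-\iota$ has a fixed point on $E\times E$. So it induces a free involution of $V$.
\end{proof}

\section{Rational resolutions with a given exceptional fibre}
\label{resolutions}

We return to an arbitrary $\Lambda$ with residue field $K$. Fix an acyclic $K$-scheme $Z$ of dimension at most $3$.

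\subsection{A Koszul complex without higher cohomology}

Let $\cG$ be a vector bundle and $\sigma:\cG\to\cO$ a morphism. We write $\cK(\sigma)$ for the Koszul complex, with $\bigwedge^j\cG$ in degree $-j$.

\begin{lemma}\label{koszul}
There are a smooth, projective, integral $\Lambda$-scheme $W$ with $\dim W>3$, a closed embedding $Z\subset W$, and a surjection $\sigma$ from a vector bundle $\cG$ onto the ideal sheaf of $Z$, such that
\begin{equation}
H^q(W,\cK(\sigma))=0\quad\text{for }q>0.
\end{equation}
\end{lemma}

\begin{proof}
Embed $Z$ in $\PP^M_K$ with $M\ge4$. Choose forms $g_1,\dots,g_r$ of the same degree $e\ge1$ which define it as a scheme. Let $B$ be the projective space over $\Lambda$ of $r$-tuples of forms of degree $e$. Let $W\subset\PP^M_\Lambda\times B$ be their universal zero scheme. It is a projective bundle over $\PP^M_\Lambda$. The fibre of the projection $f:W\to B$ over the $K$-point $b=[g_1,\dots,g_r]$ is $Z$.

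Put $W_b=W\times_B\Spec\cO_{B,b}$ and $H^q_b(-)=H^q(W_b,-)$. Since $\dim Z\le3$, the functors $H^q_b$ vanish on coherent sheaves for $q>3$. Hence $H^3_b$ is right exact, and
\begin{equation}
H_b^3(\cO_W)\otimes_{\cO_{B,b}}K\cong H^3(Z,\cO_Z)=0.
\end{equation}
By Nakayama's lemma, $H^3_b(\cO_W)=0$. Therefore $H_b^3$ vanishes on every coherent sheaf which is globally generated on $W_b$.

Apply Lemma \ref{cover} to the ideal sheaf $\cI_Z$, obtaining
\begin{equation}
0\to\cR\to\cG\xrightarrow{\sigma}\cI_Z\to0.
\end{equation}
On $W_b$ the sheaf $\cI_Z$ is generated by the maximal ideal of $\cO_{B,b}$. The sheaf $\cR$ is globally generated and $H^1_b(\cR)=0$. So $\cG$ is globally generated on $W_b$, and hence $H^3_b(\bigwedge^2\cG)=0$. It follows that
\begin{equation}
H^q_b\bigl(({\textstyle\bigwedge^j}\cG)[j]\bigr)=0\quad\text{for }q>0,\ j\ge2.
\end{equation}
The subcomplex $[\cG\to\cO_W]$ of $\cK(\sigma)$ has cohomology sheaves $\cR$ in degree $-1$ and $\cO_Z$ in degree $0$. So it too has $H_b^q=0$ for $q>0$. We conclude that $H^q_b(\cK(\sigma))=0$ for $q>0$. Finally, $\cK(\sigma)$ is exact outside $Z$, so $H^q(W,\cK(\sigma))=H^q_b(\cK(\sigma))$.
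\end{proof}

\subsection{The contraction}

\begin{theo}\label{realization}
Let $Z$ be an acyclic $K$-scheme of dimension at most $3$. There are a rational resolution $\pi:Y\to X$ of a projective $\Lambda$-scheme and a closed point $x\in X$ with residue field $K$, such that $\pi$ is an isomorphism over $X\setminus\{x\}$ and $\pi^{-1}(x)_{red}\cong Z_{red}$ over $K$.
\end{theo}

\begin{proof}
Take $W$, $\cG$ and $\sigma$ as in Lemma \ref{koszul}, and put $\cE_0=\omega_W\otimes(\det\cG)^{-1}$. Choose a very ample line bundle $\cL$ on $W$ such that $\cG^\vee\otimes\cL$ is globally generated, and such that for all $i\ge0$ and $j\ge1$ the bundles
\begin{equation}\label{positive}
{\textstyle\bigwedge^i}\cG\otimes\cL^j,\qquad{\textstyle\bigwedge^i}\cG\otimes\cE_0\otimes\cL^j
\end{equation}
have no higher cohomology. Choose a locally split embedding $\varphi:\cG\to\cP=\cL^{\oplus n}$ with $n>\operatorname{rk}\cG$. Put
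\begin{equation}
P=\Proj_W\Sym(\cO_W\oplus\cP),\qquad
Y=\Proj_W\Sym\bigl(\Coker(\cG\xrightarrow{(\sigma,\varphi)}\cO_W\oplus\cP)\bigr).
\end{equation}
The closed subscheme $Y\subset P$ is a projective bundle over $W$. So it is integral, and smooth and projective over $\Lambda$.

Let $W_0\cong W$ be the section of $P$ given by the quotient $\cO_W\oplus\cP\to\cO_W$. Then $Y\cap W_0$ is the zero scheme of $\sigma$, which is $Z$.

The section $1$ of $\cO_W$ and a set of generators of $H^0(W,\cP)$ define a morphism $c:P\to\PP^N_\Lambda$. Its image is the projective cone over $W\times\PP^{n-1}$, embedded by $\cL\boxtimes\cO(1)$. The preimage of the vertex $v=(1:0:\dots:0)\cong\Spec\Lambda$ is $W_0$, as a scheme. Over the complement of $v$, the morphism $c$ is a closed embedding. Let
\begin{equation}
Y\xrightarrow{\pi}X\to\PP^N_\Lambda
\end{equation}
be the Stein factorization of $c|_Y$. Then $X$ is integral and projective, and $\pi_*\cO_Y=\cO_X$.

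The preimage of $v$ in $X$ is an affine scheme onto which $Z$ surjects. Since $H^0(Z,\cO_Z)$ is an Artinian local ring with residue field $K$, this preimage consists of one closed point $x$, with residue field $K$. Thus $\pi$ is an isomorphism over $X\setminus\{x\}$, and $\pi^{-1}(x)_{red}=Z_{red}$. As $\dim Y>\dim Z$, the morphism $\pi$ is birational. Moreover, the ideal sheaf of $Z$ in $Y$ is generated by an ideal of $\cO_X$ whose zero set is $\{x\}$.

It remains to show that $\cO_Y$ and $\omega_Y$ have no higher direct images. We may work over the affine chart $\A^N\subset\PP^N_\Lambda$ around $v$. Its preimage in $P$ is $P^\circ=\Spec_W\Sym\cP$. The scheme $Y^\circ=Y\cap P^\circ$ is the zero scheme of
\begin{equation}
\sigma+\varphi:\cG\otimes\cO_{P^\circ}\to\cO_{P^\circ}.
\end{equation}
Locally on $W$, these are affine linear equations with independent linear parts. Hence $\cK=\cK(\sigma+\varphi)$ is a resolution of $\cO_{Y^\circ}$, and $\omega_{Y^\circ}$ is the pullback of $\cE_0\otimes\cL^n$.

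Let $\cE$ be $\cO_W$ or $\cE_0\otimes\cL^n$; we use the same letter for its pullbacks. Let $\cJ$ be the ideal sheaf of $W_0$ in $P^\circ$. Then
\begin{equation}\label{graded}
\cE\otimes(\cJ^j\cK/\cJ^{j+1}\cK)\cong\cK(\sigma)\otimes\cE\otimes\Sym^j\cP.
\end{equation}
This complex has no hypercohomology in positive degrees. For $\cE=\cO_W$ and $j=0$ this is Lemma \ref{koszul}. In the other cases its terms are direct sums of the bundles \eqref{positive}, placed in non-positive degrees. By induction on $j$,
\begin{equation}\label{truncated}
H^q(\cE\otimes\cK/\cJ^j\cK)=0\quad\text{for }q>0,\ j\ge1.
\end{equation}

Fix $q>0$. The module $H^q(Y^\circ,\cE)$ is finitely generated and supported at $x$, so it is its own completion. The theorem on formal functions \cite[III.11]{Ha} gives an isomorphism
\begin{equation}
H^q(Y^\circ,\cE)\xrightarrow{\ \sim\ }\varprojlim_jH^q(\cE\otimes\cO_{Y^\circ}/\cJ^j\cO_{Y^\circ}).
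\end{equation}
The $j$-th component of this map factors through the group \eqref{truncated}. So the map is zero, and $H^q(Y^\circ,\cE)=0$. This proves \eqref{rational}.
\end{proof}

\section{Grothendieck groups of rational resolutions}
\label{groups}

Let $k$ be an algebraically closed field of characteristic $p>0$, and let $m$ be $p$-admissible.

\begin{theo}\label{isolated}
There is a field $K=k(t_1,\dots,t_n)$ with the following property. Let $\Lambda$ be $K$ or a discrete valuation ring with residue field $K$. Then there is a rational resolution $\pi:Y\to X$ of a projective $\Lambda$-scheme, which is an isomorphism outside a $K$-point $x\in X$, such that the cokernel of $\pi_*:G_0(Y)\to G_0(X)$ is cyclic of order $m$, generated by $[x]$.
\end{theo}

\begin{proof}
By Proposition \ref{wild}, or by Proposition \ref{tame} and Lemma \ref{zariski}, there is a scheme with property $(D)$ and index $m$ over such a field $K$. Proposition \ref{thickening} gives an acyclic $K$-scheme $Z$ of dimension $3$ and index $m$. Apply Theorem \ref{realization} to $Z$, and then Lemma \ref{cokernel}.
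\end{proof}

Taking for $\Lambda$ a Cohen ring of $K$, we obtain examples in mixed characteristic.

\begin{theo}\label{main}
There is a rational resolution $\pi:Y\to X$ of a quasi-projective variety over $k$ such that the cokernel of $\pi_*:G_0(Y)\to G_0(X)$ surjects onto $\Z/m$.
\end{theo}

\begin{proof}
Let $\pi_K:Y_K\to X_K$ be given by Theorem \ref{isolated} with $\Lambda=K$. It is the generic fibre of a birational morphism $\pi:Y\to X$ of integral projective schemes over a dense open subset $U\subset\A^n_k$. After shrinking $U$, the scheme $Y$ is smooth over $U$. Then it is smooth over $k$, and $\omega_Y\cong\omega_{Y/U}$.

Consider the kernel and cokernel of $\cO_X\to\pi_*\cO_Y$, and the sheaves $R^q\pi_*\cO_Y$ and $R^q\pi_*\omega_Y$ for $q>0$. They are coherent and vanish on $X_K$. So they vanish after shrinking $U$ again, and $\pi$ becomes a rational resolution over $k$.

The restriction $G_0(X)\to G_0(X_K)$ is surjective, and restriction commutes with direct images by flat base change. Hence $\Coker\pi_*$ surjects onto $\Coker\pi_{K*}\cong\Z/m$.
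\end{proof}

\begin{cor}\label{consequences}
1) Let $X$ be as in Theorem \ref{main}. For every proper dominant morphism $\pi':Y'\to X$ from a smooth variety, the image of $\bR\pi'_*:D^b(Y')\to D^b(X)$ lies in a proper strictly full triangulated subcategory. In particular, $\bR\pi'_*$ is not essentially surjective.

2) If $p$ is odd, then $\pi:Y\to X$ can be chosen so that $G_0(Y)[1/p]\to G_0(X)[1/p]$ is not surjective.
\end{cor}

\begin{proof}
1) The objects whose class belongs to $\pi_*G_0(Y)$ form a proper strictly full triangulated subcategory of $D^b(X)$. By Lemma \ref{independence}, it contains the image of $\bR\pi'_*$.

2) We need a $p$-admissible integer prime to $p$. If $p\not\equiv1\pmod{12}$, take $m=2$. If $p\equiv1\pmod{12}$, take $m=(p+1)/2$, which is congruent to $1$ modulo $6$.
\end{proof}

\begin{thebibliography}{ELW}

\bibitem[AB]{AB} M.~Auslander, R.-O.~Buchweitz, \emph{The homological theory of maximal Cohen--Macaulay approximations}, M\'em. Soc. Math. France 38 (1989), 5--37.

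\bibitem[BKS]{BKS} A.~Bondal, M.~Kapranov, V.~Schechtman, \emph{Perverse schobers and birational geometry}, Selecta Math. 24 (2018), 85--143.

\bibitem[BO]{BO} A.~Bondal, D.~Orlov, \emph{Derived categories of coherent sheaves}, Proceedings of the ICM (Beijing, 2002), Vol.~II, 47--56.

\bibitem[Ef]{Ef} A.~I.~Efimov, \emph{Homotopy finiteness of some DG categories from algebraic geometry}, J. Eur. Math. Soc. 22 (2020), 2879--2942.

\bibitem[ELW]{ELW} H.~Esnault, M.~Levine, O.~Wittenberg, \emph{Index of varieties over Henselian fields and Euler characteristics of coherent sheaves}, J. Algebraic Geom. 24 (2015), 693--718.

\bibitem[Ha]{Ha} R.~Hartshorne, \emph{Algebraic geometry}, Graduate Texts in Math. 52, Springer, 1977.

\bibitem[KS]{KS} T.~Katsura, M.~Sch\"utt, \emph{Zariski K3 surfaces}, Rev. Mat. Iberoam. 36 (2020), 869--894.

\bibitem[MS]{MS} M.~Mauri, E.~Shinder, \emph{Homological Bondal--Orlov localization conjecture and rational singularities}, Forum Math. Sigma 11 (2023), e66.

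\bibitem[PS]{PS} N.~Pavic, E.~Shinder, \emph{K-theory and the singularity category of quotient singularities}, Ann. K-Theory 6 (2021), 381--424.

\bibitem[Q]{Q} D.~Quillen, \emph{Higher algebraic K-theory I}, Lecture Notes in Math. 341, Springer, 1973, 85--147.

\bibitem[RD]{RD} R.~Hartshorne, \emph{Residues and duality}, Lecture Notes in Math. 20, Springer, 1966.

\bibitem[RY]{RY} Z.~Reichstein, B.~Youssin, \emph{Essential dimensions of algebraic groups and a resolution theorem for $G$-varieties}, with an appendix by J.~Koll\'ar and E.~Szab\'o, Canad. J. Math. 52 (2000), 1018--1056.

\bibitem[Sh1]{Sh1} T.~Shioda, \emph{An example of unirational surfaces in characteristic $p$}, Math. Ann. 211 (1974), 233--236.

\bibitem[Sh2]{Sh2} T.~Shioda, \emph{On unirationality of supersingular surfaces}, Math. Ann. 225 (1977), 155--159.

\end{thebibliography}

\end{document}
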